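\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\gera}{\mathfrak{a}}
\newcommand{\germ}{\mathfrak{m}}
\newcommand{\gerp}{\mathfrak{p}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfj}{\mathbf{j}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Qdiv}{Q^{\mathrm{div}}}

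\begin{document}

\title{Isogenies and nowhere density: the ordinary case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a non-vanishing theorem for power series evaluated at $p$-power roots of analytic units. It implies that, given two families of abelian varieties, the ordinary fibres of the first which are accidentally isogenous to a fibre of the second form a nowhere dense set of $\CC_p$-points. Nothing is assumed about the dimensions of the families or the degrees of the isogenies. We apply this to Hecke orbits of subvarieties of Shimura varieties, and to isogenies between Jacobians.
\end{abstract}

\maketitle

\section{Introduction}

Maulik and Poonen \cite[Proposition 1.13]{MP} showed that in a $p$-adic family of abelian varieties with good reduction, the fibres with more endomorphisms than the geometric generic fibre form a nowhere dense set of $\CC_p$-points. Such a statement is valuable because an open set contains algebraic points, while the complement of countably many subvarieties need not. Their theorem implies that the fibres of a non-isotrivial family $X$ which are isogenous to one given abelian variety are nowhere dense. It leaves open what happens when that abelian variety moves in a second family $Y$, since the projection to $X$ of a nowhere dense subset of $X\times Y$ can be dense. When $X$ is a Shimura variety and $Y$ is a proper subvariety, there is a folklore conjecture, recorded by Fu \cite[Conjecture 1.3]{Fu1}: the Hecke orbit of $Y$ is nowhere dense in $X(\CC_p)$.

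Fu proved this conjecture for Shimura varieties globally uniformized by Drinfeld spaces \cite{Fu2}, where the relevant group acts properly. She also showed that the analogue for analytic maps from an open disc is false \cite{Fu3}. In \cite{Fu1} she studies monodromy at points over a fixed discretely valued field, and identifies unbounded wild ramification as the obstacle to passing to $\CC_p$. By other methods, Chai--Oort \cite{CO}, Tsimerman \cite{Ts} and Masser--Zannier \cite{MZ} established the existence of abelian varieties over $\overline{\QQ}$ outside the isogeny orbit of a proper subvariety of a Siegel variety.

In this paper we answer the question for two arbitrary families, at all points of good ordinary reduction. Let $X$ be a smooth irreducible variety over $\overline{\QQ}_p$ with a map to a Siegel variety, and let $Y$ be a closed subvariety of the latter over $\CC_p$. We prove that \emph{for all ordinary $x\in X(\CC_p)$ outside a nowhere dense set, every pair $(x,y)$ with $y\in Y(\CC_p)$ isogenous to $x$ is a specialization of an isogenous pair over the generic point of $X$} (Theorem \ref{thm:families}). The prime $p$ is arbitrary, $X$ need not be a Shimura variety, $Y$ may have larger dimension than $X$, and the isogenies need not respect polarizations. The theorem is also uniform as $Y$ varies in a family. It gives the above conjecture on the ordinary locus of every Shimura variety of Hodge type. It also shows that an ordinary curve of genus at least $4$, outside a nowhere dense set, is determined by the isogeny class of its Jacobian.

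In Serre--Tate coordinates an isogeny raises the coordinates of $x$ to a matrix with entries in $\QQ_p$. When the entries have large denominators, $y$ approaches the boundary of its residue disc, at different speeds in different directions, and the disc itself varies with the isogeny. We group the directions by speed and let $x$ approach a monomial valuation with irrational radii. In suitable bases, an equation of $Y$ then has a single dominant term at $y$, unless it vanishes identically along the translate of $X$. Several ingredients are borrowed. Tilting was used to study backward orbits of Frobenius by Xie \cite{Xie}, and to bound the distance from ordinary CM points to a subvariety by Qiu \cite{Qiu}; see also Serban \cite{Se} for roots of unity. Separating variables by widely spaced powers of Frobenius is in the spirit of Chai's rigidity theorem \cite{Chai}.

We do not prove the conjecture in full. The argument depends on the group structure of ordinary residue discs, and gives nothing at points of non-ordinary or bad reduction. We also need $X$, though not $Y$, to be defined over a discretely valued field.

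In \S2 we give an abstract criterion for a power series to have a dominant term. In \S3 we study $p$-power roots of units on a polydisc. These are combined in \S4 to prove the non-vanishing theorem. Abelian varieties enter only in \S5.

\section{Dominant terms}

\subsection{Set-up: the coefficients}

Let $k=\overline{\FF}_p$, $W=W(k)$ and $C=\CC_p$. We write $v$ for the valuation of $C$ with $v(p)=1$, and $\germ_C\subset\calO_C$ for the maximal ideal and the ring of integers. A letter such as $T$ stands for a finite tuple of variables, and $W[\![T]\!]$ has its $(p,T)$-adic topology.

We fix a non-principal ultrafilter on $\NN$. A statement holds for \emph{almost all} $n$ if it holds on a member of the ultrafilter, and all limits in $n$ are taken along it. Thus every sequence in a compact Hausdorff space converges. Sequences need only be defined for almost all $n$. We assume that

\begin{itemize}
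\item[\bf A1] $R$ is a perfect $k$-algebra and an integral domain;
\item[\bf A2] $\phi_n\colon R\to k$ are $k$-algebra homomorphisms such that each non-zero $h\in R$ satisfies $\phi_n(h)\neq0$ for almost all $n$.
\end{itemize}
For $F\in W(R)[\![T]\!]$, we let $F^{\phi_n}\in W[\![T]\!]$ be its image under $W(\phi_n)$.

\begin{rem}
In \S5 the $\phi_n$ will be ordinary points of a Siegel variety in characteristic $p$, each with a basis of its Tate module. The series $F^{\phi_n}$ will be the Serre--Tate expansions of one function at these points.
\end{rem}

The ring $W(R)[\![T]\!]$ is usually not noetherian. The following substitute is proved by the division algorithm of Hironaka and Grauert.

\begin{lemma}\label{lem:min}
Let $\tau_n\in\germ_C^m$, and let $(F_i)_{i\in I}$ be a non-empty family in $W(R)[\![T_1,\dots,T_m]\!]$. There is an index $i_0$ such that, for almost all $n$, the inequalities
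\[
v\big(F_i^{\phi_n}(\tau_n)\big)\geq v\big(F_{i_0}^{\phi_n}(\tau_n)\big)
\]
hold for all $i\in I$ simultaneously.
\end{lemma}

\begin{proof}
Since $R$ is perfect, each series is uniquely a sum of terms $[c_a]p^{a_0}T_1^{a_1}\cdots T_m^{a_m}$ with $a\in\NN^{m+1}$ and $c_a\in R$. Order $\NN^{m+1}$ by total degree, and then lexicographically. The least $a$ with $c_a\neq0$ is the leading exponent, and $c_a$ is the leading coefficient. If two series have the same leading term, their difference is zero or has a larger leading exponent.

Let $J$ be the ideal generated by the $F_i$; we may assume $J\neq0$. Let $E$ be the set of leading exponents of its non-zero elements. By Dickson's lemma there are $G_1,\dots,G_r\in J$ such that each element of $E$ is, in every coordinate, at least the leading exponent of some $G_l$. Let $h$ be the product of their leading coefficients, and let $R'=R[1/h]$.

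Given $F\in J$, we repeatedly cancel the leading term by subtracting a multiple $[c]p^{a_0}T_1^{a_1}\cdots T_m^{a_m}G_l$ with $c\in R'$. Each remainder lies in $J$ after multiplication by a power of $[h]$. So, if it is non-zero, its leading exponent is in $E$ and the process continues. The leading exponents increase strictly, and in the limit $F=\sum H_lG_l$ with $H_l\in W(R')[\![T]\!]$.

The $G_l$ lie in the ideal generated by the $F_i$ with $i$ in a finite set $I_0$. By {\bf A2}, almost all $\phi_n$ extend to $R'$. For these $n$, every $F_i^{\phi_n}(\tau_n)$ lies in the ideal of $\calO_C$ generated by those with $i\in I_0$. Finally, one element of $I_0$ gives the least valuation for almost all $n$.
\end{proof}

\subsection{Set-up: slow and fast variables}

\begin{defn}\label{def:block}
Let $\tau_n\in\germ_C^m$, and let $\delta_n$ be positive real numbers. For $h\in W[\![T_1,\dots,T_m]\!]$ put
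\[
\nu(h)=\lim v(h(\tau_n))/\delta_n\in[0,\infty],
\]
and let $\gera$ be the ideal on which $\nu=\infty$. We call $(\tau_n)$ a \emph{block of scale} $\delta_n$ if
\begin{enumerate}
\item $\nu(p)>0$ and $\nu(T_i)>0$ for all $i$;
\item whenever $\nu(h)=\nu(h')<\infty$, there is $\lambda\in W$ with $\nu(h-\lambda h')>\nu(h)$.
\end{enumerate}
The block is \emph{slow} if $\delta_n=1$, and $h(\tau_n)=0$ for all $h\in\gera$ and all $n$. It is \emph{fast} if $\lim\delta_n=0$ and $\gera=(p)$.
\end{defn}

\begin{rem}
The simplest fast block is $\tau_n=\zeta_{p^n}-1$, where $\zeta_{p^n}$ is a root of unity of order $p^n$. Its scale is $p^{-n}$, and the powers of $T$ serve as the $e_j$ in the next lemma.
\end{rem}

\begin{lemma}\label{lem:basis}
For a slow or fast block there are $e_0,e_1,\ldots\in W[\![T]\!]$, finite in number or tending to zero, with all $\nu(e_j)$ finite, and continuous $W$-linear maps $\lambda_j\colon W[\![T]\!]\to W$, such that
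\begin{enumerate}
\item in the slow case, the $\nu(e_j)$ are distinct modulo $\ZZ$, and $h-\sum\lambda_j(h)e_j\in\gera$ for all $h$;
\item in the fast case, the $\nu(e_j)$ are distinct, and $h=\sum\lambda_j(h)e_j$ for all $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\nu$ is a valuation on the complete noetherian local ring $M=W[\![T]\!]/\gera$. By condition (1) of Definition \ref{def:block}, each ideal $\{\nu\geq\gamma\}$ contains a power of the maximal ideal. Hence $\Gamma=\nu(M\setminus\{0\})$ has finitely many elements below any bound. These ideals intersect in zero, so by Chevalley's lemma \cite[Lemma 7]{Ch} they define the adic topology of $M$.

In the slow case $\Gamma+1\subset\Gamma$. For each class modulo $\ZZ$ which meets $\Gamma$, choose $\bar e_j\in M$ of least value in that class. Every element of $\Gamma$ is then the value of exactly one $p^a\bar e_j$ with $a\geq0$. By condition (2) and successive approximation, every $h\in M$ is a sum $\sum\lambda_j\bar e_j$ with $\lambda_j\in W$. For any such sum $\nu(h)=\min(v(\lambda_j)+\nu(\bar e_j))$. This shows that the $\lambda_j$ are unique, linear and continuous. If there are infinitely many $\bar e_j$ they tend to zero, and we choose lifts $e_j$ which do so too.

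In the fast case $M=k[\![T]\!]$. Choose one $\bar e_j$ of each value. As before, every element of $M$ is uniquely a sum $\sum\bar\lambda_j\bar e_j$ with $\bar\lambda_j\in k$. Lift $\bar e_j$ to $e_j$ by taking Teichm\"uller representatives of its coefficients. The map $\prod_jW\to W[\![T]\!]$ given by $(\lambda_j)\mapsto\sum\lambda_je_j$ is continuous, and bijective modulo $p$. Both sides are $p$-adically complete and torsion-free, so it is bijective. A continuous linear bijection of pseudocompact $W$-modules is a homeomorphism, so the $\lambda_j$ are continuous.
\end{proof}

\subsection{The criterion}

Let $(\tau^{(0)}_n)$ be a slow block, with ideal $\gera$. Let $(\tau_n^{(1)}),\dots,(\tau_n^{(r)})$ be fast blocks whose scales satisfy $\lim\delta_n^{(i+1)}/\delta_n^{(i)}=0$. Denote the corresponding variables by $T=(T^{(0)},\dots,T^{(r)})$, and put $\tau_n=(\tau_n^{(0)},\dots,\tau_n^{(r)})$. Let $U$ be further variables, and let $\alpha_n$ be tuples in $pW$ of the same length as $U$.

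\begin{prop}\label{prop:dominant}
Let $F\in W(R)[\![U,T]\!]$, and put $F_n=F^{\phi_n}(\alpha_n,T)\in W[\![T]\!]$. Assume that $F_n(\tau_n)=0$ for almost all $n$. Then, for almost all $n$, all the coefficients of $F_n$ as a series in $T^{(1)},\dots,T^{(r)}$ lie in $\gera$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:basis} to each block. For $\bfj=(j_0,\dots,j_r)$, put $e_\bfj=\prod_i e^{(i)}_{j_i}$, and let $\lambda_\bfj\colon W[\![T]\!]\to W$ be the tensor product of the $\lambda^{(i)}_{j_i}$. Write $F=\sum_\gamma F_\gamma T^\gamma$, and set
\[
c_\bfj=\sum_\gamma\lambda_\bfj(T^\gamma)F_\gamma\in W(R)[\![U]\!].
\]
The sum converges $p$-adically because $\lambda_\bfj$ is continuous. Let $c_{\bfj,n}=c_\bfj^{\phi_n}(\alpha_n)=\lambda_\bfj(F_n)\in W$. The series $F_n-\sum c_{\bfj,n}e_\bfj$ has all its coefficients in $\gera$: the corresponding assertion holds for monomials, and extends by linearity and continuity. It therefore suffices to prove that, for almost all $n$, all the $c_{\bfj,n}$ vanish. Since $\gera$ vanishes at $\tau_n^{(0)}$, we have
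\begin{equation}\label{eq:sum}
\sum_\bfj c_{\bfj,n}e_\bfj(\tau_n)=0
\end{equation}
for almost all $n$.

Lemma \ref{lem:min}, applied to the family $(c_\bfj e_\bfj)$, gives an index $\bfi$ whose term has least valuation in \eqref{eq:sum} for almost all $n$. Suppose that this term is non-zero for almost all $n$. Then there are other indices, and the same lemma gives $\bfj\neq\bfi$ whose term has least valuation among the others. By \eqref{eq:sum} the two valuations are equal. As the $c$'s lie in $W$, we find that
\[
\Delta_n=v(e_\bfi(\tau_n))-v(e_\bfj(\tau_n))\in\ZZ
\]
for almost all $n$. Let $l$ be least with $i_l\neq j_l$. The blocks before the $l$-th contribute nothing to $\Delta_n$, and those after it have smaller scale. Hence
\[
\lim\Delta_n/\delta_n^{(l)}=\nu(e^{(l)}_{i_l})-\nu(e^{(l)}_{j_l}).
\]
If $l=0$, then $\Delta_n$ tends to a non-integer. If $l>0$, then $\Delta_n$ tends to zero and is non-zero for almost all $n$. Both are impossible.

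So all the terms of \eqref{eq:sum} vanish for almost all $n$. For fixed $\bfj$ we have $e_\bfj(\tau_n)\neq0$, and thus $c_{\bfj,n}=0$, for almost all $n$. Lemma \ref{lem:min}, applied to the family $(c_\bfj)$, shows that this holds for all $\bfj$ simultaneously.
\end{proof}

\section{Roots of units}

\subsection{Set-up: the polydisc}

Let $K\subset C$ be a finite extension of $W[1/p]$, with uniformizer $\varpi$, and let $s=(s_1,\dots,s_m)$. Let $\Lambda$ be the integral closure of the Tate algebra $C\langle s\rangle$ in an algebraic closure of its fraction field. It is a union of affinoid domains finite over $C\langle s\rangle$. A \emph{point} of $\Lambda$ is a $C$-algebra homomorphism $\Lambda\to C$, written $h\mapsto h(x)$. Every $C$-point of one of these affinoids extends to a point of $\Lambda$.

We call an element of $\Lambda$ \emph{small} if all its values lie in $\germ_C$. By the maximum principle it is then topologically nilpotent in any of these affinoids which contains it. A power series over $W$ can therefore be evaluated at a tuple of small elements, giving an element of $\Lambda$. The elements $z$ with $z-1$ small form a $p$-divisible $\ZZ_p$-module $\Lambda^1$ under multiplication. We assume that

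\begin{itemize}
\item[\bf A3] $Q$ is a finitely generated $\ZZ_p$-submodule of $1+\varpi\calO_K\langle s\rangle$;
\item[\bf A4] $x_n$ are points of $\Lambda$ such that the limits $\rho_i=\lim v(s_i(x_n))$ are finite, and $1,\rho_1,\dots,\rho_m$ are linearly independent over $\QQ$.
\end{itemize}
Let $\Qdiv\subset\Lambda^1$ be the group of all $p$-power roots of elements of $Q$.

\begin{rem}
In \S5 the polydisc will be a neighbourhood in the first family, and $Q$ will be generated by its Serre--Tate coordinates. The coordinates of isogenous abelian varieties then lie in $\Qdiv$.
\end{rem}

\begin{lemma}\label{lem:w}
The formula $w(h)=\lim v(h(x_n))$ defines a real valuation on the fraction field of $\Lambda$, with residue field $k$. On $C\langle s\rangle$ it is given by $w(\sum a_\gamma s^\gamma)=\min(v(a_\gamma)+\langle\gamma,\rho\rangle)$.
\end{lemma}

\begin{proof}
The numbers $v(a_\gamma)+\langle\gamma,\rho\rangle$ with $a_\gamma\neq0$ are distinct by {\bf A4}, and $v(a_\gamma)\to\infty$. So one fixed monomial dominates at almost all $x_n$, which gives the formula. Two series of equal value have the same dominant exponent, so the residue field of $w$ on the fraction field of $C\langle s\rangle$ is $k$. Every element of $\Lambda$ has bounded values, and every non-zero one divides a non-zero element of $C\langle s\rangle$. Hence $w$ is finite on $\Lambda\setminus\{0\}$. Its residue field is algebraic over $k$, so equals $k$.
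\end{proof}

Let $\Omega$ be the completion of the fraction field of $\Lambda$ for $w$. Let $L\subset\Omega$ be the closure of $K(s)$. Then $\Omega$ is the completion of an algebraic closure $\bar L$ of $L$.

The limit $\varprojlim_{z\mapsto z^p}\Lambda^1$ is a $\QQ_p$-vector space, which we write multiplicatively. We denote the components of an element $y$ by $y_{(N)}$, so that $y_{(N+1)}^p=y_{(N)}$, and we put $y^\sharp=y_{(0)}$. Choose $q_1,\dots,q_e\in Q$ which form a basis of $Q\otimes\QQ_p$, and choose $\tilde q_i$ with $\tilde q_i^\sharp=q_i$. Let $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)$. The elements $\epsilon,\tilde q_1,\dots,\tilde q_e$ are linearly independent. If $P$ denotes their span, then $\sharp$ maps $P$ onto $\Qdiv$. It maps a sufficiently small neighbourhood of $1$ in $P$ into $1+p\calO_K\langle s\rangle$.

\subsection{Independence of the tilts}

Recall that the tilt $\Omega^\flat=\varprojlim_{z\mapsto z^p}\Omega$ is a complete perfect field of characteristic $p$, with valuation $w^\flat(y)=w(y^\sharp)$. It contains $k$ and has residue field $k$. The map $y\mapsto y^\sharp$ induces a $k$-algebra homomorphism $\calO_{\Omega^\flat}\to\calO_\Omega/p$. Let $\Fr$ be the Frobenius of $k$ or $W$, acting on coefficients of power series. If $h\in W[\![T]\!]$ has reduction $\bar h$, and $y$ is a tuple of principal units of $\Omega^\flat$, it follows that
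\begin{equation}\label{eq:tilt}
\min\big\{w^\flat\big((\Fr^N\bar h)(y-1)\big),\,p^N\big\}=p^N\min\big\{w\big(h(y_{(N)}-1)\big),\,1\big\}.
\end{equation}
The same holds for $(C,v)$. We regard $P$ as a group of principal units of $\Omega^\flat$. The next proof uses the Kummer theory argument of Bashmakov and Ribet \cite{Ri}.

\begin{prop}\label{prop:independent}
Let $y=(y_1,\dots,y_d)$ be linearly independent elements of $P$. Then $h(y-1)\neq0$ in $\Omega^\flat$ for every non-zero $h\in k[\![T_1,\dots,T_d]\!]$.
\end{prop}

\begin{proof}
The value group of $L$ is $v(K^\times)\oplus\bigoplus\ZZ\rho_i$, and every finite extension of $K$ is totally ramified. So $K$ is algebraically closed in $L$. In particular the cyclotomic character $\chi$ of $G=\Gal(\bar L/L)$ is non-trivial.

We claim that an element $q\in Q$ which has a $p^N$-th root in $L$ for every $N$ equals $1$. The derivations $\partial_i=s_i\,\partial/\partial s_i$ satisfy $w(\partial_if)\geq w(f)$ on $K\langle s\rangle$. They therefore extend to $L$ with the same property. This gives $w(\partial_iq/q)\geq N$ for all $N$, so that $q\in K$. Its roots then lie in $K$ as well, and the claim follows because $K$ is discretely valued.

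Define cocycles $b_i\colon G\to\ZZ_p$ by $\sigma\tilde q_i=\tilde q_i\epsilon^{b_i(\sigma)}$. We show that the homomorphism $(b_i)\colon\ker\chi\to\ZZ_p^e$ has open image. If not, there is a non-zero $a\in\ZZ_p^e$ such that $b=\sum a_ib_i$ vanishes on $\ker\chi$. Then $b$ factors through the abelian group $\chi(G)$, and the cocycle relation gives
\[
(\chi(\tau)-1)\,b(\sigma)=(\chi(\sigma)-1)\,b(\tau)\qquad(\sigma,\tau\in G).
\]
Fix $\tau$ with $\chi(\tau)\neq1$. The element $(\prod\tilde q_i^{\,a_i})^{\chi(\tau)-1}\epsilon^{-b(\tau)}$ is then fixed by $G$. Its components are $p$-power roots in $L$ of $(\prod q_i^{a_i})^{\chi(\tau)-1}\neq1$, contradicting the claim.

Now take $y=(\epsilon,\tilde q_1,\dots,\tilde q_e)$, and suppose $h(y-1)=0$. The group $G$ acts continuously and $k$-linearly on $\Omega^\flat$. Hence, for some $N$, the series $h(\epsilon-1,T_1,\dots,T_e)$ vanishes on the product of the sets
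\[
\{\tilde q_i\epsilon^b-1: b\in p^N\ZZ_p\}.
\]
These sets are infinite and lie in a closed disc of radius less than $1$. By Strassmann's theorem, applied to one variable at a time, the series is zero. Its coefficients are values at $\epsilon-1\neq0$ of series in one variable over $k$, so $h=0$.

Raising to the power $p^N$ shows that the proposition also holds for the $p^N$-th root of this basis. For general $y$, we may assume that $y$ is a basis of $P$. It is obtained from such a root by a matrix $u$ over $\ZZ_p$ with non-zero determinant. The corresponding monomial substitution in the $1+T_i$ is injective on $k[\![T]\!]$, because its composite with the substitution for $p^Mu^{-1}$, with $M$ large, is $T_i\mapsto T_i^{p^M}$. The result follows.
\end{proof}

\section{Non-vanishing}

\subsection{Separation of scales}

\begin{lemma}\label{lem:flag}
Let $u_n\colon V\to P$ be linear maps from a finite-dimensional $\QQ_p$-vector space. There are a decomposition $V=V_0\oplus\dots\oplus V_r$ and integers $m_{1,n},\dots,m_{r,n}$ such that
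\begin{enumerate}
\item $m_{1,n}$ and the differences $m_{i+1,n}-m_{i,n}$ tend to $+\infty$;
\item $u_n|_{V_0}$ converges;
\item for $i\geq1$, the scalar multiple $p^{m_{i,n}}u_n|_{V_i}$ converges to an injective map.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\dim V$, fixing lattices to measure norms. If $\|u_n\|$ has a finite limit, take $V_0=V$. Otherwise choose $m_n$ with $\|p^{m_n}u_n\|=1$, and let $V'\subsetneq V$ be the kernel of $\lim p^{m_n}u_n$. Apply the inductive hypothesis to $V'$, and add a complement of $V'$ as the last summand, with exponent $m_n$. Condition (1) holds because $m_n\to+\infty$ and $p^{m_n}u_n|_{V'}$ tends to zero.
\end{proof}

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item If $\theta$ is a tuple of small elements of $\Lambda$, then $(\theta(x_n))$ is a slow block. Its ideal $\gera$ is the kernel of $h\mapsto h(\theta)$.
\item Let $y_n\in P^d$ converge to a linearly independent tuple $y$, and let $m_n\to+\infty$. Then $\tau_n=y_{n,(m_n)}(x_n)-1$ is a fast block of scale $p^{-m_n}$.
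\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $\nu(h)=w(h(\theta))$, and all the conditions follow from Lemma \ref{lem:w}.

We prove (2). Each element of $k$ has a finite orbit under $\Fr$. So there is an automorphism $\sigma$ of $k$ such that each $c\in k$ satisfies $\sigma(c)=\Fr^{m_n}(c)$ for almost all $n$. We also let $\sigma$ act on $W$. It suffices to show that
\begin{equation}\label{eq:nu}
\nu(h)=w^\flat\big((\sigma\bar h)(y-1)\big).
\end{equation}
Indeed, the two conditions of Definition \ref{def:block} then hold because $y$ consists of principal units and $\Omega^\flat$ has residue field $k$, while $\gera=(p)$ by Proposition \ref{prop:independent}.

Evaluating components at $x_n$ gives a tuple $y_n(x_n)$ of principal units of $C^\flat$. Put $\beta_n=v^\flat\big((\Fr^{m_n}\bar h)(y_n(x_n)-1)\big)$. Equation \eqref{eq:tilt} for $C$, with $N=m_n$, shows that $\nu(h)=\lim\beta_n$. Now fix $N$, and put $g_n=\Fr^{m_n-N}h$ and $g=\sigma\Fr^{-N}h$. By \eqref{eq:tilt} again,
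\[
\min\{\beta_n,p^N\}=p^N\min\big\{v\big(g_n(y_{n,(N)}(x_n)-1)\big),1\big\}.
\]
Since $y_n\to y$, we have $y_{n,(N)}(x_n)\equiv y_{(N)}(x_n)$ modulo $p$ for almost all $n$. The values of $y_{(N)}-1$ have valuation bounded below by a positive constant. So, modulo $p$, only a fixed finite set of coefficients of $g_n$ matters, and for almost all $n$ these are congruent to the coefficients of $g$. Hence
\[
\lim\min\{\beta_n,p^N\}=p^N\min\{w(g(y_{(N)}-1)),1\}=\min\big\{w^\flat((\sigma\bar h)(y-1)),p^N\big\}.
\]
Letting $N$ grow proves \eqref{eq:nu}.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Assume {\bf A1}--{\bf A4}. Let $F\in W(R)[\![U,Z,T_1,\dots,T_d]\!]$. Let $\alpha_n$ be tuples in $pW$, let $c$ be a tuple in $\germ_C$, and let $z_n\in(\Qdiv)^d$. Put
\[
f_n=F^{\phi_n}(\alpha_n,c,z_n-1)\in\Lambda.
\]
If $f_n(x_n)=0$ for almost all $n$, then $f_n=0$ for almost all $n$.
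\end{thm}

\begin{proof}
Choose linear maps $u_n\colon\QQ_p^d\to P$ which send the standard basis to lifts of the entries of $z_n$ under $\sharp$, and apply Lemma \ref{lem:flag}. Choose bases of the $V_i$ whose union $\mathcal B$ spans a lattice containing $\ZZ_p^d$. Each entry of $z_n$ is then a monomial in the $u_n(\xi)^\sharp$, for $\xi\in\mathcal B$, with exponents in $\ZZ_p$ that do not depend on $n$.

For $i\geq1$, let $t_n^{(i)}$ be the tuple of the elements $u_n(\xi)^\sharp-1$ with $\xi\in\mathcal B\cap V_i$. By Lemma \ref{lem:blocks}(2), $(t_n^{(i)}(x_n))$ is a fast block of scale $p^{-m_{i,n}}$.

Next choose $M$ with $q_j^{p^M}\in1+p^3\calO_K\langle s\rangle$ for all $j$. The functions $l_j=p^{-2}\log(q_j^{p^M})$ are small. Let $\xi\in\mathcal B\cap V_0$, and put $y_\xi=\lim u_n(\xi)$. For almost all $n$, the coordinates of $u_n(\xi)/y_\xi$ in the basis $\epsilon,\tilde q_1,\dots,\tilde q_e$ lie in $p^{M+1}\ZZ_p$. Therefore
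\[
u_n(\xi)^\sharp=y_\xi^\sharp\,\exp\Big(p^2\sum_j\alpha_{\xi,j,n}\,l_j\Big)\qquad\text{with }\alpha_{\xi,j,n}\in p\ZZ_p.
\]
Note that the series $\exp(p^2X)$ has coefficients in $\ZZ_p$.

Let $\alpha'_n$ consist of $\alpha_n$ and the $\alpha_{\xi,j,n}$. Let $\theta$ consist of $c$, the $l_j$ and the $y_\xi^\sharp-1$. We have expressed the entries of $z_n-1$ as fixed power series over $\ZZ_p$, without constant term, in $\alpha_n'$, $\theta$ and the $t_n^{(i)}$. Substituting these in $F$ gives one series $F'$ over $W(R)$ such that
\[
f_n=(F')^{\phi_n}\big(\alpha_n',\theta,t_n^{(1)},\dots,t_n^{(r)}\big)
\]
for almost all $n$. By Lemma \ref{lem:blocks}(1), $(\theta(x_n))$ is a slow block. Proposition \ref{prop:dominant} now shows that, for almost all $n$, every coefficient of $(F')^{\phi_n}(\alpha'_n,\theta,T^{(1)},\dots,T^{(r)})$ is zero in $\Lambda$. Hence $f_n=0$.
\end{proof}

\section{Applications}

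\subsection{Families of abelian varieties}

Fix $g\geq1$ and an integer $\ell\geq3$ prime to $p$. Let $S$ be the moduli scheme over $W$ of principally polarized abelian varieties of dimension $g$ with symplectic level $\ell$ structure. We write $A_y$ for the abelian variety at a point $y$. Let $X$ be a smooth geometrically irreducible variety over a finite extension $K$ of $W[1/p]$, and let $\iota\colon X\to S_K$ be a morphism. Put $A_x=A_{\iota(x)}$. Let $X^{\ord}\subset X(C)$ be the open set where $A_x$ has good ordinary reduction.

We call a geometric point $(x,y)$ of $X_C\times S_C$ an \emph{isogenous pair} if $A_x$ and $A_y$ are isogenous, polarizations being ignored. The scheme of homomorphisms between two projective abelian schemes is a countable disjoint union of finite schemes over the base, and the isogenies form an open and closed part of it. So the isogenous pairs are the geometric points of countably many closed subvarieties $H_i\subset X_C\times S_C$.

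\begin{defn}
Let $V\subset S_C$ be a closed subvariety. An isogenous pair $(x,y)\in X(C)\times V(C)$ \emph{moves in $V$} if it lies on an irreducible closed subvariety of $X_C\times V$ which dominates $X_C$ and whose geometric generic point is an isogenous pair.
\end{defn}

We use the following results of Serre and Tate; see \cite[Theorems 1.2.1 and 2.1]{Ka}. Here $T_p$ is the Tate module of $k$-points, and we identify a principally polarized abelian variety with its dual.

\begin{itemize}
\item[\bf S1] Along a nilpotent thickening of rings in which $p$ is nilpotent, lifting an abelian scheme, or a homomorphism, is equivalent to lifting its $p$-divisible group, or the induced homomorphism.
\item[\bf S2] For an ordinary $\bar y\in S(k)$, the completion of $S$ at $\bar y$ is the formal torus of symmetric bilinear maps $q\colon T_pA_{\bar y}\times T_pA_{\bar y}\to\hat{\mathbb G}_m$. A basis of $T_pA_{\bar y}$ gives coordinates $T_{ij}=q_{ij}-1$, for $i\leq j$.
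\item[\bf S3] Let $x,y$ lift ordinary points $\bar x,\bar y$. A homomorphism $\varphi\colon A_{\bar x}\to A_{\bar y}$ lifts if and only if $q_y(\varphi a,a')=q_x(a,\varphi^ta')$ for all $a\in T_pA_{\bar x}$ and $a'\in T_pA_{\bar y}$.
\end{itemize}

In \cite{Ka}, {\bf S3} is stated over artinian local rings with residue field $k$. It holds for $\calO_C$-points because $\calO_C/p^N$ is a union of such rings. A compatible system of lifts gives a homomorphism over $C$ by rigid GAGA, and conversely a homomorphism over $C$ extends to the abelian schemes over $\calO_C$.

Let $Y\subset S_C\times\mathbb A^r_C$ be a closed subvariety, not necessarily irreducible. For $b\in W^r$, let $Y_b\subset S_C$ be its fibre. The case $r=0$ is that of a single subvariety of $S_C$.

\begin{lemma}\label{lem:equations}
Let $\bar y_n\in S(k)$ be ordinary points, and let $b_n\in W^r$. There exist $R$ and $\phi_n$ satisfying {\bf A1} and {\bf A2}, tuples $\alpha_n$ in $pW$, a tuple $c$ in $\germ_C$, and finitely many $F_l\in W(R)[\![U,Z,T]\!]$ with the following property. For almost all $n$ there is a basis of $T_pA_{\bar y_n}$ in whose coordinates $Y_{b_n}$ is cut out, in the residue disc of $\bar y_n$, by the equations $F_l^{\phi_n}(\alpha_n,c,T)=0$.
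\end{lemma}

\begin{proof}
Almost all $\bar y_n$ lie in one affine open $\Spec B\subset S$ with ordinary special fibre. Let $\beta=(\beta_1,\dots,\beta_r)$ be the coordinates of $\mathbb A^r$. Let $\gerp\subset B[\beta]$ be the prime ideal of functions which vanish at $(\bar y_n,\bar b_n)$ for almost all $n$. It is finitely generated, so almost all of these points lie on $\Spec(B[\beta]/\gerp)$. Let $R$ be the integral closure of $B[\beta]/\gerp$ in an algebraic closure of its fraction field, and extend the points to homomorphisms $\phi_n\colon R\to k$. Then {\bf A1} holds. So does {\bf A2}, since a non-zero element of $R$ divides a non-zero element of $B[\beta]/\gerp$.

Consider the ordinary $p$-divisible group of the universal abelian scheme over $R$. Its connected-\'etale sequence splits, as $R$ is perfect. Its \'etale part is constant, as $R$ is normal with algebraically closed fraction field. The polarization identifies the connected part with the dual of the \'etale part. We may therefore identify it with $\XX_R$, where $\XX=\mu_{p^\infty}^g\times(\QQ_p/\ZZ_p)^g$ has its standard polarization.

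The universal polarized deformation of $\XX$ lives over $W[\![T]\!]$. Pull it back to the nilpotent thickenings $W(R)[\![T]\!]/(p,T)^N$ of $R$. By {\bf S1} the abelian scheme lifts compatibly to these rings, with its polarization and level structure. This gives a homomorphism $B\to W(R)[\![T]\!]$. By functoriality, its composite with $\phi_n$ is the expansion at $\bar y_n$ in the coordinates of {\bf S2}, for the basis coming from $\XX$. Extend it to
\[
\pi\colon B[\beta]\to W(R)[\![U,T]\!],\qquad\beta_i\mapsto[\bar\beta_i]+U_i,
\]
where $\bar\beta_i\in R$ is the image of $\beta_i$. Put $\alpha_n=b_n-[\bar b_n]$.

Over $\Spec B$, the variety $Y$ has finitely many equations $\sum_jc_{lj}h_{lj}=0$, with $h_{lj}\in B[\beta]$ and, after scaling, $c_{lj}\in\germ_C$. Take $c=(c_{lj})$ and $F_l=\sum_jZ_{lj}\,\pi(h_{lj})$.
\end{proof}

\begin{thm}[Nowhere density of accidental isogenies]\label{thm:families}
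Let $E$ be the set of $x\in X^{\ord}$ for which there exist $b\in W^r$ and $y\in Y_b(C)$ such that $(x,y)$ is an isogenous pair which does not move in $Y_b$. Then $E$ is nowhere dense in $X(C)$.
\end{thm}

\begin{proof}
If $\dim X=0$ then $E$ is empty, so let $m=\dim X\geq1$. Suppose that $E$ is dense in a non-empty open set $O$, which we may take inside $X^{\ord}$. Since $X$ is smooth, $O$ contains a point algebraic over $K$. After enlarging $K$, we find a polydisc $D=\Sp K\langle s_1,\dots,s_m\rangle$ around this point such that $D(C)\subset O$ and $\iota$ maps $D$ into the residue disc of one ordinary $\bar x\in S(k)$. By {\bf S2} we obtain a bilinear map
\[
q\colon T_pA_{\bar x}\times T_pA_{\bar x}\to1+\varpi\calO_K\langle s\rangle.
\]
Let $Q$ be the $\ZZ_p$-module generated by its values. It satisfies {\bf A3}.

Choose positive $\rho_i$ with $1,\rho_1,\dots,\rho_m$ linearly independent over $\QQ$. The conditions $|v(s_i)-\rho_i|<1/n$ define a non-empty open subset of $D(C)$, which contains some $x_n\in E$. Extend $x_n$ to a point of $\Lambda$; then {\bf A4} holds. Choose $b_n$ and $y_n$ as in the definition of $E$, and an isogeny $A_{x_n}\to A_{y_n}$. Then $y_n$ has good ordinary reduction $\bar y_n$, and the isogeny reduces to an isogeny $\varphi_n\colon A_{\bar x}\to A_{\bar y_n}$.

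We claim that there is a bilinear map $z_n\colon T_pA_{\bar y_n}\times T_pA_{\bar y_n}\to\Qdiv$ such that
\begin{equation}\label{eq:z}
z_n(\varphi_na,a')=q(a,\varphi_n^ta'),\qquad z_n(x_n)=q_{y_n}.
\end{equation}
Choose bases $(a_i)$ and $(a_i')$ of the two Tate modules with $\varphi_na_i=p^{N_i}a_i'$. By {\bf S3}, $q_{y_n}(a_i',a_j')$ is a $p^{N_i}$-th root of the value at $x_n$ of $q(a_i,\varphi_n^ta_j')\in Q$. The $p^{N_i}$-th roots of this function in $\Lambda$ form a coset of $\mu_{p^{N_i}}$. So exactly one of them takes the value $q_{y_n}(a_i',a_j')$ at $x_n$. Define $z_n(a_i',a_j')$ to be this root. This proves the claim.

Apply Lemma \ref{lem:equations} to $\bar y_n$ and $b_n$, and write $z_n$ as a $g\times g$ matrix in the basis it provides. At $x_n$ this matrix is symmetric and satisfies the equations of $Y_{b_n}$. We apply Theorem \ref{thm:main} to the series $T_{ij}-T_{ji}$ and to the $F_l$. It shows that, for almost all $n$, the matrix $z_n$ is symmetric and satisfies these equations in $\Lambda$. Fix such an $n$.

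Let $\Lambda'\subset\Lambda$ be generated over $C\langle s\rangle$ by the entries of $z_n$. Then $D'=\Sp\Lambda'$ is an irreducible affinoid, finite and surjective over $D_C$. The projection to $D_C$ and the matrix $z_n$ define an analytic map $D'\to X_C\times Y_{b_n}$ whose image contains $(x_n,y_n)$. By \eqref{eq:z} and {\bf S3}, the isogeny $\varphi_n$ lifts at every point of $D'(C)$. So $D'(C)$ is covered by the preimages of the $H_i$.

If all these preimages were proper, their images would be countably many proper Zariski closed subsets covering $D(C)$, contrary to Baire's theorem. Hence $D'$ maps into one $H_i$. The Zariski closure of its image is irreducible, lies in $H_i\cap(X_C\times Y_{b_n})$, and dominates $X_C$. Thus $(x_n,y_n)$ moves in $Y_{b_n}$, which is a contradiction.
\end{proof}

\begin{cor}\label{cor:loci}
Let $B_0$ be a set of $b\in W^r$ such that the geometric generic fibre of the family over $X_C$ is not isogenous to the abelian variety at any geometric point of $Y_b$. This condition holds whenever $\dim Y_b<\dim\iota(X)$. Then the points of $X^{\ord}$ which are isogenous to a point of $\bigcup_{b\in B_0}Y_b(C)$ form a nowhere dense subset of $X(C)$.
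\end{cor}

\begin{proof}
For $b\in B_0$ no pair moves in $Y_b$, so the set lies in $E$. The assertion about dimensions holds because isogenous principally polarized abelian varieties in characteristic zero have moduli points of the same transcendence degree over $C$.
\end{proof}

\subsection{Shimura varieties}

Let $\mathrm{Sh}$ be a Shimura variety of Hodge type and of neat level, with a finite morphism $\iota$ to a Siegel variety as above, induced by an embedding of Shimura data. We regard it over a finite extension $K$ of $W[1/p]$, large enough that its connected components are geometrically connected. Nothing is assumed about the group or the level at $p$.

\begin{thm}[Hecke orbits in the ordinary locus]
Each of the following sets meets $\mathrm{Sh}^{\ord}$ in a nowhere dense subset of $\mathrm{Sh}(\CC_p)$:
\begin{enumerate}
\item the Hecke orbit of a closed subvariety of $\mathrm{Sh}_{\CC_p}$ of dimension less than $\dim\mathrm{Sh}$;
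\item for a fixed projective embedding over $K$ and a fixed $d$, the union of the Hecke orbits of all hypersurface sections of degree $d$ which are defined over $K$ and contain no component of $\mathrm{Sh}$.
\end{enumerate}
\end{thm}

\begin{proof}
Points related by a Hecke correspondence have isogenous abelian varieties, and $\iota$ preserves dimensions. Apply Corollary \ref{cor:loci} to each component $X$ of $\mathrm{Sh}$. In (1), let $Y$ be the image of the subvariety. In (2), scale the equations to have coefficients in $\calO_K$, and write these in a $W$-basis of $\calO_K$. The sections in question then become fibres, over points of $W^r$, of one closed subvariety of $\mathrm{Sh}\times\mathbb A^r$. Let $Y$ be its image under $\iota\times\mathrm{id}$.
\end{proof}

\subsection{Jacobians}

In our last application $X$ is not assumed to be a Shimura variety, and $Y$ has the same dimension as $X$. We use the theorem of Bardelli and Pirola \cite{BP}: if the Jacobian of a very general complex curve of genus $g\geq4$ is isogenous to the Jacobian of a smooth curve, then the two curves are isomorphic. This property is invariant under automorphisms of $\CC$. It therefore holds for every complex curve whose moduli point is generic over $\QQ$.

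Let $M$ be the moduli space of smooth curves of genus $g$ with symplectic level $\ell$ structure, and let $\iota$ be the Torelli map. The set $M^{\ord}$ is non-empty for every $p$, since the generic curve in characteristic $p$ is ordinary \cite{FG}.

\begin{thm}[Ordinary curves and the isogeny classes of their Jacobians]
Let $g\geq4$. There is a dense open subset of $M^{\ord}$ such that, for each curve $\Gamma$ in it, every smooth projective curve over $\CC_p$ whose Jacobian is isogenous to that of $\Gamma$ is isomorphic to $\Gamma$. This subset contains curves defined over $\overline{\QQ}$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:families} with $X=M$ and with $Y$ the closure of the Torelli locus. Let $x\in M^{\ord}$ lie outside the closure of $E$, and let $y$ be the Jacobian of a smooth curve, isogenous to $A_x$. Then $(x,y)$ lies on an irreducible $Z\subset M_C\times Y$ which dominates $M_C$ and whose geometric generic point $(\eta,\eta')$ is an isogenous pair.

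Jacobians of smooth curves form an open subset of $Y$ containing $y$, so $A_{\eta'}$ is one of them. An algebraic closure of $C(Z)$ is isomorphic to $\CC$, and so \cite{BP} shows that $A_\eta$ and $A_{\eta'}$ are isomorphic as polarized abelian varieties. The two maps from $Z$ to the coarse moduli space of principally polarized abelian varieties therefore agree. Torelli's theorem, applied at $(x,y)$, gives the first statement. The second holds because $\overline{\QQ}$-points are dense in $M(\CC_p)$.
\end{proof}

\end{document}
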